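\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1}}

\begin{document}

\title[Regularity and rates for random Ambrosio--Tortorelli discretizations]{Large-scale regularity and error estimates for random discretizations of the Ambrosio--Tortorelli functional}
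\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-difference discretizations of the Ambrosio--Tortorelli functional on isotropic random lattices, with mesh size equal to the elliptic parameter $\e$, are known to $\Gamma$-converge to the Mumford--Shah functional. We develop a quantitative theory of this limit in every dimension, for a class of lattices that contains the random parking process. Discrete minimizers satisfy a partial regularity theorem and a density lower bound on all scales above $\e|\log\e|^C$. The $\Gamma$-convergence holds with an algebraic rate, outside an event of stretched exponentially small probability. Consequently the minimal energies converge at an algebraic rate, uniformly over bounded images. For images containing an arbitrarily small amount of noise, so do the minimizers and their edge sets.
\end{abstract}

\maketitle

\section{Introduction}

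The Mumford--Shah functional \cite{MS}
\begin{equation}\label{MS}
c_1\int_D|\nabla u|^2\,dx+c_2\Hd(J_u),
\end{equation}
together with a fidelity term $\gamma\int_D|u-g|^2$, is the basic variational model for segmenting an image $g$. It is also the energy of brittle fracture in antiplane shear. In computations it is usually replaced by the functional of Ambrosio and Tortorelli \cite{AT}, in which a second unknown $v$ drops from $1$ to $0$ in a layer of width $\e$ around the edges. This functional is then discretized. On the square lattice the limit is isotropic only if the mesh is much finer than $\e$ \cite{BBZ}. Building on \cite{Ruf}, Bach, Cicalese and Ruf \cite{BCR} proved that mesh size $\e$ suffices if the lattice is random and isotropic in law, and that no coarser scaling works.

That result is qualitative, as are the homogenization theorems for free-discontinuity functionals in \cite{BDV,CDSZ} and the graph limits in \cite{CCS}. It does not say how small $\e$ has to be, or what a discrete minimizer looks like. For uniformly convex bulk energies such questions are answered by quantitative stochastic homogenization \cite{GO,AS}. For surface energies, Bach and Ruf \cite{BR} estimated the fluctuations of the cell formula. They left open its systematic error and the rate of convergence of minimizers. We know of no published error estimate, and no regularity theory uniform in $\e$, for random energies that contain both terms.

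This paper provides both for the scheme of \cite{BCR}, in every dimension $d\ge2$. We assume that the lattice is generated almost locally from independent variables, as the random parking process is. The results are the following.
\begin{enumerate}
\item Every discrete configuration is $\e^\alpha$-close to a function whose energy \eqref{MS} is larger by at most $\e^\alpha$, and conversely (Theorem \ref{rate}).
\item Discrete minimizers obey an excess decay estimate outside a set of dimension less than $d-1$, and their edge sets obey a density lower bound. Both statements hold down to the scale $\e|\log\e|^C$ (Theorem \ref{reg}).
\item The minimal energies converge at an algebraic rate, uniformly in $g$. For a randomly perturbed image, the minimizers converge at an algebraic rate in $L^1$, and so do their edge sets in the local Hausdorff distance (Theorem \ref{mini}).
\end{enumerate}
No regularity or stability of the limiting jump set is assumed. The exponents we obtain are small, and we make no claim of optimality.

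Rates for the bulk and surface cell formulas do not by themselves give a rate for the functional. Near an edge the two energies scale in the same way, and a configuration can store a fixed amount of bulk energy arbitrarily close to its edges. A pigeonhole choice of scale gains only a logarithm. We therefore prove regularity first. The qualitative theorem and a concentration inequality show that a discrete minimizer is close, with a fixed accuracy, to a continuum almost minimizer in every ball that is not too small. This transfers the $\e$-regularity theorem of Ambrosio, Fusco and Pallara \cite{AFP} to the lattice. Outside a small set there are then at most two phases, separated by an interface that is flat on all mesoscopic scales. Each phase admits a Lipschitz approximation with almost no increase of energy, and this separates the two energies with an algebraic error. The resulting rate in turn improves the regularity estimate.

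Several ideas are borrowed. Transferring regularity from the homogenized problem goes back to Avellaneda and Lin \cite{AL} and, for random media, to Armstrong and Smart \cite{AS}. Bounding a systematic error through concentration is in the spirit of Alexander \cite{Al}. We select continuum competitors by penalization as in \cite{CL}, and treat unbounded functions by piecewise translations as in \cite{Fr}. The choice of the level in the Lipschitz truncation follows Lewis \cite{Le}. Lemma \ref{decay} is modelled on De Giorgi, Carriero and Leaci \cite{DCL}, and the dimension bound is a lattice counterpart of \cite{Ri,MaSo,DF}. We do not use the recent work on the planar Mumford--Shah conjecture \cite{De,OA}.

Section \ref{s2} fixes the setting and Section \ref{s3} states the results. Section \ref{s4} collects deterministic tools, and Section \ref{s5} treats the cell formulas. Section \ref{s6} proves regularity with fixed accuracy. The main theorems are proved in Sections \ref{s7} and \ref{s8}.

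\section{Setting and preliminaries}\label{s2}

\subsection{General notation}
Throughout, $d\ge2$ and $D\subset\R^d$ is a bounded Lipschitz domain. We write $B_r(x)$ for balls, $Q_t=(-t/2,t/2)^d$ and $R_t=(-t/2,t/2)^{d-1}\times(-t,t)$. The perimeter of $E$ in $V$ is $P(E;V)$, and $\MM$ is the centered maximal operator. We fix a smooth even probability density $\zeta$ supported in $B_1$ and put $\zeta_\ell=\ell^{-d}\zeta(\cdot/\ell)$. Distance in measure is expressed by
\[
[f]_V=\int_V\min\{1,|f|\}\,dx .
\]
For $SBV$ and $GSBV$ we refer to \cite{AFP}. The superscript $2$ means that $\nabla u\in L^2$ and $\Hd(J_u)<\infty$. Constants $C,c>0$ depend on $d$, on the parameter $\beta$ below and on the law of the lattice. In global statements they may also depend on $D$, but exponents never do.

\subsection{Stochastic lattices}
Let $\GG=(\LL,\mathcal E)$ be a random graph with vertices $\LL\subset\R^d$ and a symmetric set of edges $\mathcal E$. We assume the following.
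\begin{itemize}
\item[(H1)] The graph is \emph{admissible}. That is, for a constant $M$, distinct vertices have distance at least $1/M$, the Voronoi cell of each $x\in\LL$ lies in $B_M(x)$, Voronoi neighbors are joined by edges, and all edges are shorter than $M$.
\item[(H2)] The law of $\GG$ is invariant under translations and rotations.
\item[(H3)] $\GG$ is the image of an i.i.d.\ family $(\omega_z)_{z\in\Z^d}$ under a measurable map commuting with integer shifts. For each $t\ge1$, outside an event of probability $C\exp(-t^c)$, the vertices in $[0,1)^d$ and the edges issuing from them are given by a function of $(\omega_z)_{|z|\le t}$.
\end{itemize}
The random parking process with its Voronoi edges, which is the model proposed in \cite{BCR}, has these properties. For (H1) and (H2) see \cite{GP}. Property (H3) follows from the exponential stabilization proved in \cite[Section 3]{SPY}.

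\subsection{The functionals and their limit}
Fix $\beta>0$. A \emph{discrete configuration} at scale $\e\in(0,1]$ is a pair $U=(u,v)$ of functions on $\e\LL$ with $0\le v\le1$. We extend both functions by constants to the Voronoi cells, and identify a set of vertices with the union of its cells. The energy in a set $V$ is $F_\e=F^b_\e+F^s_\e$, where
\begin{align*}
F^b_\e(u,v;V)&=\frac12\sum_{(x,y)}\e^{d-2}v(x)^2|u(x)-u(y)|^2,\\
F^s_\e(v;V)&=\frac\beta2\e^{d-1}\Big(\sum_x(1-v(x))^2+\frac12\sum_{(x,y)}|v(x)-v(y)|^2\Big).
\end{align*}
The sums run over the vertices in $V$ and over the edges of $\e\mathcal E$ with both ends in $V$.

A \emph{cut} in $V$ is a pair $(A,v)$, with $A$ a set of vertices, such that $F^b_\e(\one_A,v;V)=0$. Thus $v$ vanishes at both ends of every edge in $V$ that leaves $A$. The \emph{flat cut} of a half-space $\Pi$ has $A=\Pi\cap\LL$, with $v=0$ within distance $M$ of $\partial\Pi$ and $v=1$ elsewhere. For a cube $Q$, and for a box $R$ whose mid-plane bounds $\Pi$, put
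\begin{align*}
m^b(p,Q)&=\min\{F^b_1(u,1;Q):\ u(x)=p\cdot x\text{ if }\dist(x,\partial Q)\le M\},\\
m^s(R)&=\min\{F^s_1(v;R):\ (A,v)\text{ a cut, flat within distance $M$ of }\partial R\}.
\end{align*}
For $R_t$ and $Q_t$ we take $\Pi=\{x_d>0\}$. Since (H3) implies ergodicity, the following result applies on the canonical probability space.

\begin{theorem}[{\cite[Theorems 3.4 and 3.5]{BCR}}]\label{qual}
There are $c_1,c_2>0$ such that almost surely $F_\e(\cdot;D)$ $\Gamma$-converges in $L^1(D)^2$ to the functional \eqref{MS}, with domain $GSBV^2(D)\times\{1\}$. Moreover $t^{-d}m^b(p,Q_t)\to c_1|p|^2$ and $t^{1-d}m^s(Q_t)\to c_2$ almost surely.
\end{theorem}

Put $b_t(p)=t^{-d}\EE m^b(p,Q_t)$ and $s_t=t^{1-d}\EE m^s(R_t)$. Tiling a large cube by translates of $Q_t$, or its mid-plane by translates of $R_t$, gives
\begin{equation}\label{subadd}
b_t(p)\ge(c_1-C/t)|p|^2,\qquad s_t\ge c_2-C/t .
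\end{equation}
Since $m^s(R_t)\le m^s(Q_t)$ for large $t$, we also have $b_t(p)\to c_1|p|^2$ and $s_t\to c_2$.

A \emph{continuum configuration} is a bounded function $U=u\in SBV^2$, with energy
\[
F_0(u;V)=c_1\int_V|\nabla u|^2\,dx+c_2\Hd(J_u\cap V).
\]
We write $F(U;V)$ for the energy of a configuration of either kind. The symbol $\wh V$ denotes the neighborhood of $V$ whose radius is a constant multiple of $\e$. The constant may change from line to line, and $\wh V=V$ in the continuum.

\section{Statement of the main results}\label{s3}

\subsection{The rate of $\Gamma$-convergence}
The following notion is a quantitative form of the liminf and limsup inequalities.

\begin{definition}
A set $V$ is \emph{$\theta$-faithful} at scale $\e$ if the following holds. For every configuration $U$ of either kind with $|u|\le1/\theta$ and $F(U;V)\le1/\theta$, there is a configuration $U'$ of the other kind with
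\[
F(U';V)\le F(U;V)+\theta,\qquad\|u-u'\|_{L^1(V)}\le\theta .
\]
\end{definition}

By truncation one may add that $\|u'\|_\infty\le\|u\|_\infty$.

\begin{theorem}\label{rate}
Assume (H1)--(H3). There is $\alpha>0$ such that, with probability at least $1-C\exp(-\e^{-\alpha})$, the domain $D$ is $\e^\alpha$-faithful at scale $\e$.
\end{theorem}

\subsection{Large-scale regularity}
\begin{definition}
A configuration $U$ is a \emph{$\Lambda$-minimizer} in an open set $V$ if
\[
F(U;V)\le F(U';V)+\Lambda[u-u']_V
\]
for all $U'$ of the same kind that agree with $U$ near $\partial V$. In the discrete case this means within distance $2M\e$ of $\R^d\setminus V$.
\end{definition}

By truncation, minimizers of $F+\gamma\int|u-g|^2$ with $g$ bounded are $\Lambda$-minimizers, with $\Lambda$ depending only on $\gamma$ and $\|g\|_\infty$.

A \emph{step} $S=(\Pi,a^+,a^-)$ is the function equal to $a^+$ on a half-space $\Pi$ and to $a^-$ elsewhere. Constants are included. The \emph{error} of $S$ in $B_r(x)$ is
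\[
|B_r|^{-1}\,[r^{-1/2}(u-S)]_{B_r(x)} .
\]
The \emph{excess} $e(x,r)=e_u(x,r)$ is the infimum of the errors of all steps.

\begin{theorem}\label{reg}
Assume (H1)--(H3). There are $\eta,\kappa>0$ such that for every $t\ge1$ the following holds with probability at least $1-C\e^{-d}\exp(-t^\kappa)$. Let $U$ be any discrete $\Lambda$-minimizer in a ball $B_r(x)\subset D$ with $t\e\le r\le\min\{1,1/\Lambda\}$.
\begin{enumerate}
\item[(i)] If $e(x,r)<\eta$, then for all $y\in B_{r/2}(x)$ and $t\e\le\rho\le r/2$,
\[
e(y,\rho)\le C\big((\rho/r)^\kappa+(\e/\rho)^\kappa\big).
\]
\item[(ii)] Let $t\e\le h\le r/2$. The set of $y\in B_{r/2}(x)$ such that $e(y,\rho)\ge\eta$ for some $\rho\in[t\e,h]$ is covered by $C(r/h)^{d-1-\kappa}$ balls of radius $h$.
\item[(iii)] If $x\in\e\LL$ and $v(x)\le1/2$, then $F(U;B_r(x))\ge r^{d-1}/C$.
\end{enumerate}
\end{theorem}

One may take $t=|\log\e|^C$. The bound in (i) is summable over dyadic radii, so it is a large-scale version of $C^{1,\kappa}$ regularity of the edge. Part (iii) says that the randomness of the lattice creates no spurious edge points.

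\subsection{Minimal energies, minimizers and edge sets}
For $\gamma>0$ and $\e\ge0$ let
\[
I^g_\e(U)=F_\e(U;D)+\gamma\int_D|u-g|^2\,dx .
\]
To model noise, let $(\varphi_k)_{k\in\mathbb N_0^d}$ be the orthonormal cosine basis of a cube containing $D$. For $g_0\in L^\infty(D)$ and any $\varsigma>0$ put
\begin{equation}\label{noise}
g=g_0+\varsigma\sum_k(1+|k|)^{-d-1}\xi_k\varphi_k ,
\end{equation}
where the $\xi_k$ are uniform on $[-1,1]$, independent of each other and of $\GG$.

\begin{theorem}\label{mini}
Assume (H1)--(H3) and fix $K>0$. There is $\alpha>0$ such that, with probability at least $1-C\exp(-\e^{-\alpha})$, statements (i) and (ii) hold for all $g$ with $\|g\|_\infty\le K$.
\begin{enumerate}
\item[(i)] $|\min I^g_\e-\min I^g_0|\le C\e^\alpha$.
\item[(ii)] Let $(u_\e,v_\e)$ minimize $I^g_\e$, let $u$ minimize $I^g_0$, and put
\[
\rho=C\big(\|u_\e-u\|_{L^1(D)}+\e\big)^{1/(d+1)}.
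\]
Every point of one of the sets $\{x\in\e\LL\cap D:v_\e(x)\le1/2\}$ and $\overline{J_u}$ lies within distance $\rho$ of the other set or of $\partial D$.
\item[(iii)] For the image \eqref{noise}, $I^g_0$ has almost surely a unique minimizer $u$. With probability at least $1-C\e^\alpha$, every minimizer of $I^g_\e$ satisfies $\|u_\e-u\|_{L^1(D)}\le\e^\alpha$.
\end{enumerate}
Here $C$ depends also on $\gamma$ and $K$, and in (iii) on $\|g_0\|_\infty$ and $\varsigma$.
\end{theorem}

Some perturbation or stability assumption is needed in (iii), since $I^g_0$ may have several minimizers.

\section{Deterministic estimates}\label{s4}

In this section configurations may be of either kind.

\subsection{Scaling, medians and cutting}
Replacing $u$ by $r^{-1/2}u(x+r\,\cdot)$ and $v$ by $v(x+r\,\cdot)$ maps $B_r(x)$ to $B_1$. It turns $\e$ into $\e/r$, divides the energy by $r^{d-1}$ and preserves the excess. For $r\le1$ it turns $\Lambda$-minimizers into $\Lambda r$-minimizers. A $2$-minimizer in $V$ satisfies
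\begin{equation}\label{upper}
F(U;B_\rho(x))\le C\rho^{d-1}\qquad\text{if }\e\le\rho\le1\text{ and }\wh B_\rho(x)\subset\subset V .
\end{equation}
To see this, make $u$ constant in the ball and put a jump, or a layer with $v=0$, along its boundary.

In the continuum let $|\nabla U|=|\nabla u|$ and $\sigma_U=\Hd|_{J_u}$. In the discrete case let $\sigma_U=\e^{-1}(1-v)^2\,dx$ and, on the cell of $x$,
\[
|\nabla U|=\e^{-1}\max_{y\text{ adjacent to }x}(v(x)+v(y))|u(x)-u(y)| .
\]
For every interval $I$,
\begin{gather}
\int_V|\nabla U|^2+\sigma_U(V)\le CF(U;\wh V),\notag\\
\int_IP(\{u>t\};V)\,dt\le C\int_{\wh V}|\nabla U|+C|I|\sigma_U(\wh V).\label{coarea}
\end{gather}
In the discrete case \eqref{coarea} follows by treating separately the edges with $v(x)+v(y)\ge1/2$ and the remaining ones. In particular, $L^\infty$ and energy bounds give a $BV$ bound.

\begin{lemma}\label{median}
Let $V,V'$ be convex sets of diameter at most $8\rho$, and let $m_V,m_{V'}$ be medians of $u$ on them. For $h>0$,
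\begin{equation}\label{poinc}
|V\cap\{|u-m_V|>h\}|\le C\rho\Big(\frac1h\int_{\wh V}|\nabla U|+\sigma_U(\wh V)\Big).
\end{equation}
There is $\delta_0>0$ such that, if $|V\cap V'|\ge|B_\rho|/8$ and $\sigma_U(\wh V\cup\wh V')\le\delta_0\rho^{d-1}$, then
\begin{equation}\label{chain}
|m_V-m_{V'}|\le C\rho^{1-d}\int_{\wh V\cup\wh V'}|\nabla U| .
\end{equation}
\end{lemma}

\begin{proof}
On a convex set, $\min\{|V\cap E|,|V\setminus E|\}\le\operatorname{diam}(V)P(E;V)$. Combining this with \eqref{coarea} on $[m_V,m_V+h]$ and on $[m_V-h,m_V]$ gives \eqref{poinc}. If $h$ is a large multiple of the integral term in \eqref{chain}, the two exceptional sets in \eqref{poinc} do not cover $V\cap V'$.
\end{proof}

We shall often add up \eqref{chain} along dyadic balls around a vertex $x$. The median on a ball of radius less than $\e/(2M)$ is $u(x)$.

To \emph{cut} $U$ along a set of levels means to count the corresponding level sets as jumps. In the discrete case it means to set $v=0$ at both ends of each edge whose values of $u$ are separated by one of the levels. Afterwards $u$ can be composed, at no further cost, with any map that is $1$-Lipschitz between consecutive levels. Setting $v(x)=0$ costs at most $C\e^{d-1}v(x)$. Suppose that the levels are $t+L'\Z$, where $t$ is uniform on an interval of length $L\le L'$. Then the mean cost of an edge is at most
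\begin{equation}\label{cutcost}
CL^{-1}\e^{d-1}(v(x)+v(y))|u(x)-u(y)| .
\end{equation}
By the Cauchy--Schwarz inequality, the mean cost in $B_1$ is at most $CL^{-1}F(U;B_1)^{1/2}$. In the continuum this bound follows from the coarea formula.

\subsection{Gluing}
\begin{lemma}\label{glue}
Let $A'\subset A$ and $B$ be open, $\dist(A',\R^d\setminus A)\ge s$, $s\le1$, $N\ge1$ and $s/N\ge C\e$. Let $U_1,U_0$ be configurations of the same kind on $A$ and $B$. There is $U$, equal to $U_1$ on $A'$ and to $U_0$ on $B\setminus A$, such that $u$ lies between $u_0$ and $u_1$ on $A\cap B$ and
\[
F(U;A'\cup B)\le\Big(1+\frac CN\Big)\big(F(U_1;A)+F(U_0;B)\big)+\frac{CN^2}{s^2}\int_{(A\setminus A')\cap\wh B}\min\{1,|u_1-u_0|^2\}.
\]
\end{lemma}

\begin{proof}
Consider $N$ layers of width $cs/N$ between $A'$ and $\partial A$, separated from each other and from these two sets by the same distance. Choose one such that the energies of $U_0$ and $U_1$ in its neighborhood, within $B$, are at most a fraction $C/N$ of the total. Let $\varphi$ go from $1$ to $0$ across this layer, with $|\nabla\varphi|\le CN/s$. Put $w=u_1-u_0$, let $\bar w$ be its truncation to $[-1,1]$, and define
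\[
u=u_0+\varphi\bar w+\one_{\{\varphi>t\}}(w-\bar w),\qquad t\in(0,1).
\]
New jumps occur only on $\{\varphi=t\}\cap\{|w|>1\}$. Their mean area over $t$ is at most $CN/s$ times the volume of $\{|w|>1\}$ in the layer. Elsewhere $|\nabla u|\le C(|\nabla u_0|+|\nabla u_1|+|\nabla\varphi||\bar w|)$.

In the discrete case let $v=\min\{v_0,v_1\}$ within distance $M\e$ of the layer, and $v=v_1$ or $v=v_0$ on its two sides. Then set $v=0$ at the ends of those edges that cross $\{\varphi=t\}$ and have $|w|>1$ at one end. The same bounds hold edge by edge. The switch of $v$ is controlled by $|v(x)-v(y)|^2\le(1-v(x))^2+(1-v(y))^2$.
\end{proof}

Let $U$ be a $\Lambda$-minimizer in $B_{\rho+s}$, and let $U'$ be of the same kind. Gluing $U'$ to $U$ in the annulus gives the \emph{comparison estimate}
\begin{multline}\label{compare}
F(U;B_\rho)\le\Big(1+\frac CN\Big)F(U';B_{\rho+s})+\frac CNF(U;B_{\rho+s})\\
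+\frac{CN^2}{s^2}\int_{B_{\rho+s}\setminus B_\rho}\min\{1,|u-u'|^2\}+\Lambda[u-u']_{B_{\rho+s}} .
\end{multline}
In particular, by \eqref{upper}, a $2$-minimizer in $B_1$ that is close in measure to a constant has small energy in any fixed smaller ball, provided $\e$ is small.

\subsection{The level of a Lipschitz truncation}
\begin{lemma}\label{level}
For each $C_0\ge1$ there are $\kappa_0,C>0$ with the following property. For all $0\le f\in L^2(\R^d)$ and $\lambda_0\ge2$, some $\lambda\in[\lambda_0,\lambda_0^2]$ satisfies
\[
C_0\lambda^2|\{\MM f>\lambda/C_0\}|\le\int_{\{f>\lambda\}}f^2+C\lambda_0^{-\kappa_0}\int f^2 .
\]
\end{lemma}

\begin{proof}
By the weak type estimate, the left side is at most $C\lambda\int_{\{f>\lambda/(2C_0)\}}f$. Let $\bar f$ be the truncation of $f$ to $[\lambda_0,\lambda_0^2]$, and integrate against $\lambda^{\kappa-1}d\lambda$ over this interval, with $0<\kappa\le1$. The left side gives at most $C_1\int f^2\bar f^\kappa$, with $C_1\ge1$ independent of $\kappa$. The first term on the right gives $\kappa^{-1}\int f^2(\bar f^\kappa-\lambda_0^\kappa)$. For $\kappa=1/C_1$ the difference is at most $\kappa^{-1}\lambda_0^\kappa\int f^2$, while the total weight is $\kappa^{-1}(\lambda_0^{2\kappa}-\lambda_0^\kappa)$.
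\end{proof}

\section{Quantitative cell formulas}\label{s5}

Unless stated otherwise, $\e=1$ in this section.

\subsection{Concentration}
\begin{lemma}\label{conc}
There is $\kappa_1>0$ with the following property. Let $X$ be a function of the restriction of an admissible graph to $B_t$, with $0\le X\le Ct^{2d}$. Suppose that each admissible $\GG$ carries a measure $\nu$, of total mass at most $K\ge1$ and of mass at most $C$ in every unit ball, such that
\[
X(\GG')\le X(\GG)+\nu(\wh N)\quad\text{whenever $\GG'$ and $\GG$ agree in $B_t\setminus N$.}
\]
Then $\PP(|X-\EE X|>Ct^{1/4}K^{1/2})\le C\exp(-t^{\kappa_1})$.
\end{lemma}

\begin{proof}
Put $\rho=t^{1/(4d+4)}$. Let $\Omega_0$ be the event that, in each unit cube meeting $B_t$, the graph equals its approximation of range $\rho$ from (H3). Then $\PP(\Omega_0^c)\le Ct^d\exp(-\rho^c)$. For $\omega,\omega'\in\Omega_0$,
\[
X(\omega')\le X(\omega)+\sum_{z:\,\omega_z\ne\omega'_z}\nu(B_{C\rho}(z)),\qquad\sum_z\nu(B_{C\rho}(z))^2\le C\rho^{2d}K .
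\]
Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Ta} gives, for all $a\in\R$ and $h>0$,
\[
\PP(\Omega_0,\,X\le a)\,\PP(\Omega_0,\,X\ge a+h)\le\exp(-ch^2\rho^{-2d}K^{-1}).
\]
Taking $h=C\rho^{d+1}K^{1/2}$ proves the claim with a median in place of $\EE X$. The bound on $X$ allows us to pass to the mean.
\end{proof}

\begin{lemma}\label{transfer}
Let $V$ be a ball or cube of size $t$, let $|g|\le L$ and $\mu L\le C$. Let $X$ be the minimum of $F_1(U;V)+\mu\|u-g\|_{L^1(V)}$ over all $U$ with $|u|\le L$, or over all cuts when $L=1$. Then Lemma \ref{conc} applies with $K=C(\mu Lt^d+t^{d-1})$.
\end{lemma}

\begin{proof}
Let $U$ be a minimizer for $\GG$. Its energy is at most $C\mu Lt^d$. Setting $v=0$ near a point shows that its energy in any unit ball is bounded. Let $\nu$ be a large multiple of the sum of three measures: the energy of $U$, the measure $\mu L\,dx$ on $\wh V$, and $dx$ on $\wh{\partial V}$.

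For a vertex $x$ of $\GG'$, let $u'(x)$ be the value of $u$ at a nearest vertex of $\GG$. If $\dist(x,N)>2M$, put $v'(x)=v(x)$. Otherwise let $v'(x)$ be the minimum of $v$ over the vertices of $\GG$ in $B_{C_1}(x)$, or $0$ if $\dist(x,\partial V)\le2C_1$.

The bulk energy of common edges does not increase. For a new edge, the two nearest vertices are joined by a path of boundedly many Voronoi edges of $\GG$. For $C_1$ large, this path stays within distance $C_1$ of both ends. The bulk energy of the new edge is therefore at most $C$ times that of the path, or zero near $\partial V$. In particular, cuts are mapped to cuts. The surface term increases by at most $C\sum(1-v')^2$, summed over $\wh N$. The last term of $X$ changes only on $\wh N$. All these increases are bounded by $\nu(\wh N)$.
\end{proof}

\begin{lemma}\label{fixed}
For each $\theta>0$, the ball $B_1$ is $\theta$-faithful at scale $\e$ with probability at least $1-C_\theta\exp(-\e^{-c})$.
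\end{lemma}

\begin{proof}
Let $\theta<1$ and $\Lambda=8/\theta^2$. By \eqref{coarea} there is a finite set of functions $g$, bounded by $1/\theta$, with the following property. For small $\e\ge0$, every configuration with $|u|\le1/\theta$ and $F(U;B_1)\le1/\theta$ is within $\theta/(2\Lambda)$ of one of them in $L^1$. Let
\[
X_\e(g)=\min\big(F_\e(U;B_1)+\Lambda\|u-g\|_{L^1(B_1)}\big).
\]
By Theorem \ref{qual} and truncation, $\EE X_\e(g)\to X_0(g)$. After scaling, Lemma \ref{transfer} bounds the fluctuations by $C_\theta\e^{(d-1)/2-1/4}$. Hence $|X_\e(g)-X_0(g)|\le\theta/2$ for all these $g$, with the stated probability.

Given $U$, choose $g$ close to $u$ and let $U'$ be the minimizer of the other kind. Then $F(U';B_1)+\Lambda\|u'-g\|_{L^1}\le F(U;B_1)+\theta$, which gives both required bounds.
\end{proof}

\subsection{The systematic error}
Assign to each vertex $x$ its terms in $F^b_\e(u,1)$ and in $F^s_\e(v)$, and spread them uniformly over the cell of $x$. We denote the resulting densities by $j^b_u$ and $j^s_v$.

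\begin{proposition}\label{cell}
There is $\alpha_1>0$ such that, for each integer $n\ge2$, the following estimates hold with probability at least $1-C\exp(-n^{\alpha_1})$. Here $\ell=n^2$ and $|x|\le\sqrt d$.
\begin{enumerate}
\item[(a)] For every $1$-Lipschitz $u:\R^d\to\R$,
\[
c_1|\nabla(u*\zeta_\ell)(x)|^2\le j^b_u*\zeta_\ell(x)+Cn^{-\alpha_1}.
\]
\item[(b)] For every cut $(A,v)$ in $B_{3\ell}(x)$,
\[
c_2|\nabla(\one_A*\zeta_\ell)(x)|\le j^s_v*\zeta_\ell(x)+Cn^{-\alpha_1}\ell^{-d}F^s_1(v;B_{3\ell}(x)).
\]
\item[(c)] $m^b(p,Q_n)\le(c_1+Cn^{-\alpha_1})|p|^2n^d$ for all $p\in\R^d$.
\item[(d)] For every rotation $O$ there are a rotation $O'$ and a point $z$, with $|O-O'|\le1/n$ and $|z|\le C$, such that $m^s(z+O'R_n)\le(c_2+Cn^{-\alpha_1})n^{d-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $n$ is large. For a small $a>0$ put
\[
k=\lfloor n^a\rfloor,\qquad\delta=k^{-1/2},\qquad\mu=1/(\delta n),\qquad T=n^4 .
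\]
Divide $Q=Q_n$ into $k^d$ blocks of side $n/k$, with centers $x_i$. We identify a vector $y\in\R^{k^d}$ with a function that is constant on the blocks. Let $y^p$ be the vector $(p\cdot x_i)_i$. Note that $\mu n/k=\delta$.

\step{1.} \emph{Coarse-grained energies.} For a vector $y$ and a union of blocks $Y$ define
\begin{align*}
H^b(y)&=\min\{F^b_1(u,1;Q)+\mu\|u-y\|_{L^1(Q)}:\ u\text{ is $1$-Lipschitz}\},\\
h(Y)&=\min\{F^s_1(v;Q)+\mu|(A\triangle Y)\cap Q|:\ (A,v)\text{ is a cut in }Q\},\\
H^s(y)&=\int_\R h(\{y>t\})\,dt .
\end{align*}
Both $H^b$ and $H^s$ are invariant under adding constants and are $\mu$-Lipschitz in $L^1(Q)$. Clearly $H^b$ is convex.

We claim that $H^s$ is convex too. Let $A^\circ$ be the set of vertices of $A\cap Q$ with no neighbor in $Q\setminus A$. For a cut, $v=v_1+v_2$ in $Q$, with $v_1$ supported in $A^\circ$ and $v_2$ in $(A^c)^\circ$. No edge joins these two sets, so
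\[
F^s_1(v;Q)=F^s_1(v_1;Q)+F^s_1(v_2;Q)-F^s_1(0;Q).
\]
We have $(A\cap B)^\circ=A^\circ\cap B^\circ$, $(A\cup B)^\circ\supset A^\circ\cup B^\circ$ and $F^s_1(v\wedge v')+F^s_1(v\vee v')\le F^s_1(v)+F^s_1(v')$. Hence the least energy of a cut is submodular in $A$. The volume $|A\triangle Y|$ is jointly submodular in $(A,Y)$, so $h$ is submodular. Its Lov\'asz extension $H^s$ is therefore convex \cite{Lo}.

Denote expectations by bars, and the same quantities in the window $z+OQ$ by subscripts. Fix a $1/n$-net of rotations of polynomial size. If $a$ is small, then with probability at least $1-C\exp(-n^c)$,
\begin{equation}\label{uniform}
|H^b_z(y)-\bar H^b(y)|\le C\delta n^d,\qquad|h_{z,O}(Y)-\bar h(Y)|\le\delta(n/k)^{d-1}\one_{\{Y\ne\emptyset,Q\}}
\end{equation}
for all $z\in\Z^d$ with $|z|\le10dT$, all $O$ in the net, all $Y$, and all $y$ of oscillation at most $Cn$. Indeed, Lemma \ref{conc} applies to $H^b$ with $\nu=C\,dx$ on $\wh Q$, and Lemma \ref{transfer} applies to $h$ with $K=Cn^{d-1}/\delta$. It suffices to consider integer vectors $y$ modulo constants. So the union bound involves only $(Cn)^{Ck^d}\le\exp(n^{\kappa_1/2})$ events.

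\step{2.} \emph{Averaging.} Put $h^b(p)=n^{-d}\bar H^b(y^p)$ and $h^s=n^{-d}\bar H^s(y^{e_d})$. We show that \eqref{uniform} implies, for $|x|\le5dT$ and for $u$ and $(A,v)$ as in (a) and (b),
\begin{align}
h^b(\nabla(u*\zeta_\ell)(x))&\le j^b_u*\zeta_\ell(x)+C\delta,\label{avb}\\
h^s\,|\nabla(\one_A*\zeta_\ell)(x)|&\le j^s_v*\zeta_\ell(x)+C\delta\Theta,\qquad\Theta:=\ell^{-d}F^s_1(v;B_{3\ell}(x)).\label{avs}
\end{align}
For $z\in B_\ell(x)$ let $z'$ be a nearest point of $\Z^d$. Averages over $z$ are taken with the weight $\zeta_\ell(x-z)$.

Let $y_z=(u(z+x_i))_i$. Testing $H^b_{z'}$ with $u$ gives $\bar H^b(y_z)\le F^b_1(u,1;z'+Q)+C\delta n^d$. The average of the right side is at most $n^d(j^b_u*\zeta_\ell(x)+C\delta)$, because $n/\ell\le\delta$. The average of $y_z$ is $(u*\zeta_\ell(x+x_i))_i$. Up to a constant, this vector differs from $y^p$, with $p=\nabla(u*\zeta_\ell)(x)$, by at most $Cn^2/\ell=C$. Jensen's inequality and $\mu\le\delta$ give \eqref{avb}.

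For \eqref{avs} let $p=\nabla(\one_A*\zeta_\ell)(x)\ne0$, and choose $O$ in the net with $|Oe_d-p/|p||\le1/n$. Let $y_z=(\one_A(z+Ox_i))_i$. Then
\[
\bar H^s(y_z)\le F^s_1(v;z'+OQ)+\mu\|\one_A(z'+O\,\cdot)-y_z\|_{L^1(Q)}+\delta(n/k)^{d-1}\sum|y_{z,i}-y_{z,i'}|,
\]
where the sum runs over adjacent blocks. Since $P(A;B_{2\ell}(x))\le C\ell^d\Theta$, the average of $|\one_A(z+\xi)-\one_A(z+\xi')|$ is at most $C|\xi-\xi'|\Theta$ for $\xi,\xi'\in OQ$. Replacing $z'$ by $z$ in the $L^1$ norm changes it by at most $CP(A;z+O\wh Q)$, whose average is at most $Cn^d\Theta$. Hence the last two terms have average at most $C\delta n^d\Theta$. Up to a constant, the average of $y_z$ differs from $|p|y^{e_d}$ by at most $C\Theta$. Jensen's inequality gives \eqref{avs}.

\step{3.} \emph{Boundary values.} Let $|p|\le1$ and let $u$ attain $H^b(y^p)\le Cn^d$. Then $\int_Q|u-p\cdot x|\le C\delta n^{d+1}$. Since $u$ is Lipschitz, $\int_Q|u-p\cdot x|^2\le C\delta n^{d+2}$. A cut-off in a boundary layer of width $\delta^{1/3}n$ yields
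\begin{equation}\label{bvb}
m^b(p,Q)\le H^b(y^p)+C\delta^{1/3}n^d .
\end{equation}

Next, $H^s(y^{e_d})=(n/k)\sum_jh(Y_j)$, where $Y_j$ is the part of $Q$ above the $j$-th horizontal plane of the block grid. Call $j$ \emph{central} if this plane has distance at least $2\delta^{1/2}n$ from the top and the bottom of $Q$. Let $R^j$ be the vertical translate of $R_n$ centered on this plane, and let $(A,v)$ attain $h(Y_j)\le Cn^{d-1}$. Then $|(A\triangle Y_j)\cap Q|\le C\delta n^d$.

Choose a cubical shell of bounded thickness, at distance between $C$ and $\delta^{1/2}n$ from $\partial Q$, in which the energy and the volume of $A\triangle Y_j$ are at most $C\delta^{1/2}n^{d-1}$. Outside the shell use the flat cut. In the shell set $v=0$ near the plane and near $A\triangle Y_j$. For central $j$ this gives
\begin{equation}\label{bvs}
m^s(R^j)\le h(Y_j)+C\delta^{1/2}n^{d-1}.
\end{equation}
All but a fraction $C\delta^{1/2}$ of the indices are central. Taking expectations, we obtain
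\begin{equation}\label{oneside}
b_n(p)\le h^b(p)+C\delta^{1/3}\quad(|p|\le1),\qquad s_n\le h^s+C\delta^{1/2}.
\end{equation}
Together with \eqref{subadd}, \eqref{avb} and \eqref{avs}, this proves (a) and (b).

\step{4.} \emph{Comparison with a larger cell.} Apply \eqref{avs} to the minimizer for $m^s(R_T)$, extended by the flat cut, and integrate over $(-T/2,T/2)^{d-1}\times(-2T,2T)$. The integral of $|\nabla(\one_A*\zeta_\ell)|$ is at least $T^{d-1}$. Thus $h^s\le T^{1-d}m^s(R_T)+C\delta$ on the event \eqref{uniform}, and hence
\begin{equation}\label{nexts}
h^s\le s_T+C\delta .
\end{equation}

Now let $|p|=1$, and let $u$ attain $m^b(p,Q_T)$ and equal $p\cdot x$ outside $Q_T$. Let $f=|\nabla(u,1)|$ on the cells of the vertices in $Q_T$, and $f=0$ elsewhere. Choose $\lambda$ by Lemma \ref{level} with $\lambda_0=\delta^{-1/24}$ and $C_0$ large. By \eqref{chain}, $u$ is $C\lambda$-Lipschitz on the vertices where $\MM f\le\lambda$. At such a vertex $x\in Q_T$ we also have $|u(x)-p\cdot x|\le C\lambda\dist(x,\partial Q_T)$. This follows from \eqref{chain} and \eqref{poinc}, applied up to a ball of which a fixed fraction lies outside $Q_T$.

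So there is a $C\lambda$-Lipschitz function $\tilde u$ that equals $u$ at these vertices and $p\cdot x$ outside $Q_T$. The edges at the other vertices have energy at most $C\lambda^2|\{\MM f>\lambda/C\}|$ for $\tilde u$, and at least $c\int_{\{f>\lambda\}}f^2$ for $u$. By the choice of $\lambda$,
\[
F^b_1(\tilde u,1;Q_T)\le m^b(p,Q_T)+C\lambda_0^{-\kappa_0}T^d+C\lambda^2T^{d-1}.
\]
Apply \eqref{avb} to $\tilde u/(C\lambda_0^2)$ and average over $Q_{T+2\ell}$. The mean gradient of the mollified function is $p_0=p/(C\lambda_0^2)$. Convexity of $h^b$ and taking expectations give
\begin{equation}\label{nextb}
h^b(p_0)\le b_T(p_0)+C\lambda_0^{-\kappa_0}|p_0|^2+C\delta .
\end{equation}

\step{5.} \emph{Conclusion.} The functions $b_n$ are quadratic and $|p_0|^2=c\delta^{1/6}$. Hence \eqref{oneside}, \eqref{nexts} and \eqref{nextb} imply $b_n(p)\le b_{n^4}(p)+Cn^{-c}|p|^2$ and $s_n\le s_{n^4}+Cn^{-c}$. Summing along $n,n^4,n^{16},\dots$ gives
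\[
b_n(p)\le(c_1+Cn^{-c})|p|^2,\qquad s_n\le c_2+Cn^{-c}.
\]
Inserting this in \eqref{nextb} and using \eqref{uniform} and \eqref{bvb} proves (c) for $p_0$, hence for all $p$. By \eqref{nexts}, some deterministic central $j$ has $\bar h(Y_j)\le(c_2+Cn^{-c})n^{d-1}$. Then (d) follows from \eqref{uniform} and \eqref{bvs}, applied in a window for which $R^j$ is centered within bounded distance of the origin.
\end{proof}

\begin{definition}\label{good}
A point $z\in\Z^d$ is \emph{$(\theta,t)$-good} if two conditions hold. First, for every integer $s\ge t$ the ball $B_s(z)$, rescaled to $B_1$, is $\theta$-faithful. Second, the conclusions of Proposition \ref{cell} hold around $z$ for every integer $n\ge t^{1/20}$. We allow $\theta$ to depend on $s$. After a rescaling we use the same term for the images of these points, which we call \emph{grid points}.
\end{definition}

For fixed $\theta$, Lemma \ref{fixed} and Proposition \ref{cell} give
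\begin{equation}\label{pgood}
\PP(z\text{ is not $(\theta,t)$-good})\le C_\theta\exp(-t^c).
\end{equation}

\begin{lemma}\label{recover}
Suppose that the grid points of $B_1$ are $(\theta,t)$-good, with $t\e\le1$ and $\e$ small. For each $L$-Lipschitz function $w$ there is a function $u$ on $\e\LL$ such that $|u-w|\le CL\e^{1/2}$ in $B_{3/4}$ and, for all $V\subset B_{1/2}$,
\[
F^b_\e(u,1;V)\le c_1\int_{V+B_{2\sqrt\e}}|\nabla w|^2+CL^2\e^c .
\]
\end{lemma}

\begin{proof}
Let $\bar w=w*\zeta_{\sqrt\e}$ and $n=\lfloor\e^{-1/10}\rfloor$. Tile space by cubes of side $n\e$ centered at grid points. In each cube let $p$ be the value of $\nabla\bar w$ at the center. Add to $\bar w$ the difference between the rescaled minimizer in (c) and its affine boundary datum. By truncation this difference is at most $CLn\e$. The gradient $\nabla\bar w$ varies by at most $CL\e^{2/5}$ in a cube, and the edges between cubes contribute at most $CL^2/n$. Now use (c) and Jensen's inequality.
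\end{proof}

\section{Regularity with fixed accuracy}\label{s6}

\subsection{Approximation by continuum minimizers}
Under the scaling of Section \ref{s4} the jumps of $u$ become large. We first remove the bound on $u$ from the definition of faithfulness.

\begin{lemma}\label{unbounded}
Let $B_1$ be $\theta$-faithful at scale $\e\le\theta$, and let $F(U;B_1)\le K$. There is $U'$ of the other kind with
\[
F(U';B_1)\le F(U;B_1)+C_K\theta^{1/(3d)},\qquad[u-u']_{B_1}\le C_K\theta^{1/(3d)} .
\]
\end{lemma}

\begin{proof}
We may assume that $\theta$ is small. Let $L=\lfloor\theta^{-1/3}\rfloor$. Cut $U$ along levels $t+L\Z$ at cost $C/L$. Let $P_1,P_2,\dots$ be the pieces of $B_{1-C\e}$ between consecutive levels, ordered by decreasing volume. Their perimeters have a bounded sum, so $\sum|P_i|^{(d-1)/d}\le C$ by the isoperimetric inequality. Since $|P_i|\le C/i$,
\begin{equation}\label{tail}
\sum_{i>L}|P_i|\le CL^{-1/d}.
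\end{equation}
For $i\le L$, translate the interval of values belonging to $P_i$ to $[4iL,4iL+L)$. Send all other values to $0$. The resulting function is bounded by $1/\theta$, so faithfulness provides an approximation of the other kind. Cut the latter along levels $t'+4L\Z$ with $t'\in(2L,3L)$, at cost $C/L$, and undo the translations. On $P_i$ with $i\le L$, this preserves the difference of the two functions wherever it is less than $L$.
\end{proof}

\begin{proposition}\label{approx}
Let $U$ be a discrete $1$-minimizer in $B_1$. Suppose that the grid points of $B_1$ are $(\theta,t)$-good, with $t\e\le1/2$ and $\e\le\theta$. There is a continuum $2$-minimizer $w$ in $B_{3/4}$ with $F(w;B_{3/4})\le C$ and $[u-w]_{B_{3/4}}\le C\theta^{1/(15d)}$.
\end{proposition}

\begin{proof}
Let $\vartheta=\theta^{1/(3d)}$, which we may assume to be small, and let $N=\lfloor\vartheta^{-1/5}\rfloor$. By \eqref{upper} there are concentric balls $B'\subset B$ with the following properties. They are centered at a grid point nearest to $0$. Their radii lie in $\e\mathbb N\cap[4/5,9/10]$ and differ by an amount comparable to $1/N$. Finally, $F(U;B)\le F(U;B')+C/N$.

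Let $w_0$ approximate $U$ in $B$ as in Lemma \ref{unbounded}. Let $w$ minimize $F_0(w;B)+2[w-w_0]_B$ among the functions equal to $w_0$ outside $B'$. It exists by truncation and Ambrosio's compactness theorem. By the triangle inequality it is a $2$-minimizer in $B'$. Let $U'$ approximate $w$ as in Lemma \ref{unbounded}. Then $[u-u']_{B\setminus B'}\le C\vartheta$, so \eqref{compare} gives
\begin{align*}
F(U;B)&\le F(w;B)+[w-w_0]_B+C\vartheta^{1/5}\\
&\le F(w_0;B)-[w-w_0]_B+C\vartheta^{1/5}\le F(U;B)-[w-w_0]_B+C\vartheta^{1/5}.
\end{align*}
Hence $[w-w_0]_B\le C\vartheta^{1/5}$.
\end{proof}

\subsection{Two lemmas in the continuum}
A continuum $2$-minimizer $w$ is a quasi-minimizer in the sense of \cite{AFP}. Away from $\overline{J_w}$ it solves a Poisson equation with bounded right side, with the natural Neumann condition on $\overline{J_w}$. We use the following known facts. There are $c,\rho_1>0$ such that, for $x\in\overline{J_w}$ and balls $B_\rho(x)$ in the domain with $\rho\le\rho_1$:
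\begin{itemize}
\item[(R1)] $\Hd(J_w\cap B_\rho(x))\ge c\rho^{d-1}$ \cite[Theorem 7.21]{AFP}.
\item[(R2)] Suppose that, for some hyperplane $H$,
\[
\rho^{1-d}\int_{B_\rho(x)}|\nabla w|^2+\rho^{-1-d}\int_{J_w\cap B_\rho(x)}\dist(y,H)^2\,d\Hd(y)\le c .
\]
Then $\overline{J_w}\cap B_{c\rho}(x)$ is a $C^{1,1/4}$ graph, and $w$ is Lipschitz on each side of it. After rescaling $B_\rho(x)$ to $B_1$, the bounds are uniform.
\end{itemize}
For (R2) see \cite[Theorems 8.2, 8.3 and 7.53]{AFP}, and also \cite[Proposition 2.1]{DF} and \cite{PS}.

\begin{lemma}\label{cont}
There are $c_0,\tau_0,\eta_1>0$ with the following property. Let $w$ be a continuum $2$-minimizer in $B_{3/4}$, let $S=(\Pi,a^+,a^-)$ satisfy $[w-S]_{B_{3/4}}\le\eta_1$, and let $y\in B_{1/2}$. Then, in $B_{\tau_0}(y)$,
\[
w=w^+\one_E+w^-\one_{\R^d\setminus E}
\]
with $C$-Lipschitz functions $w^\pm$. If $|a^+-a^-|\le c_0$, then $E=\R^d$. Otherwise $|w^\pm-a^\pm|\le c_0/100$, and $E$ is empty, or $\R^d$, or a rotated epigraph of a function with $C^{1,1/4}$ norm at most $C$.

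In particular, for $\rho\le\tau_0$ some step with values $w^\pm(y)$ has error at most $C\rho^{1/4}$ in $B_\rho(y)$. This step is constant if $|a^+-a^-|\le c_0$.
\end{lemma}

\begin{proof}
Let $|a^+-a^-|\le c_0$, with $c_0$ and $\eta_1$ small. Then $F(w;B_{0.7})$ is small by \eqref{compare}. By (R1) there is no jump in $B_{0.6}$, and interior estimates give the claim.

With this $c_0$ fixed, consider sequences $w_j,S_j$ with jumps larger than $c_0$ and $[w_j-S_j]_{B_{3/4}}\to0$. We may assume that $\Pi_j\to\Pi$, allowing $\Pi=\emptyset$ and $\Pi=\R^d$. For each ball $B\subset\subset B_{3/4}$, \eqref{compare} gives
\[
\limsup F(w_j;B)\le c_2\Hd(\partial\Pi\cap B).
\]
The truncations of $(w_j-a_j^-)/(a_j^+-a_j^-)$ to $[0,1]$ have bounded energy and converge to $\one_\Pi$. By Ambrosio's lower semicontinuity theorem, $\liminf\Hd(J_{w_j}\cap B)\ge\Hd(\partial\Pi\cap B)$.

Hence $\nabla w_j\to0$ in $L^2_{\rm loc}$. By (R1), $\overline{J_{w_j}}\to\partial\Pi$ locally in the Hausdorff sense. For large $j$, (R2) applies with a fixed radius near $\partial\Pi$, and interior estimates apply elsewhere. The Lipschitz bounds turn convergence in measure into uniform convergence of $w_j-a_j^\pm$ on each side. Extending the two restrictions completes the proof.
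\end{proof}

The next lemma does not use minimality.

\begin{lemma}\label{count}
Given $\eta,K>0$ and $\tau\in(0,1/4)$, there is $\rho_0\in(0,\tau)$ with the following property. If $F_0(w;B_{3/4})\le K$, then for some $\rho\in[\rho_0,\tau]$ the set $\{y\in B_{1/2}:e_w(y,\rho)>\eta\}$ is covered by at most $\frac12\rho^{1-d}$ balls of radius $\rho/2$ centered in $B_{1/2}$.
\end{lemma}

\begin{proof}
Cut $w$ along levels $t+\Z$ at bounded cost, and order the pieces by decreasing volume. Translate the values on the $i$-th piece to $[3i,3i+1)$, and call the result $\tilde w$. An open interval of length $2$ meets at most one of these intervals, so $e_w(y,\rho)\le e_{\tilde w}(y,\rho)$.

The functions $\tilde w$ have bounded energy and satisfy \eqref{tail}. By Ambrosio's theorem, every sequence of them has a subsequence converging in measure to some $f\in GSBV^2$. At a fixed radius the excess then converges uniformly in $y$. Arguing by contradiction, it suffices to show the following for a fixed $f$: a $\rho/2$-separated set of points $y_i\in B_{1/2}$ with $e_f(y_i,\rho)>\eta/2$ has $o(\rho^{1-d})$ elements as $\rho\to0$.

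Let $\nu$ be the energy measure of $f$. Suppose that $B_\rho(y)$ has measure at most $\delta^3\rho^{d-1}$ outside the $\delta\rho$-neighborhood of some hyperplane. Then \eqref{poinc}, applied to the two caps with $h=\delta\rho^{1/2}$, gives $e_f(y,\rho)\le C\delta^{1/2}$. Fix $\delta$ with $C\delta^{1/2}\le\eta/2$.

Let $J_\rho$ be the set of $x\in J_f$ such that $B_{2\rho}(x)$ has measure at most $\delta^3\rho^{d-1}$ outside the $\delta\rho$-neighborhood of some hyperplane. At $\Hd$-almost every point, $J_f$ has an approximate tangent plane and $|\nabla f|^2dx$ has $(d-1)$-density zero. Thus $\Hd(J_f\setminus J_\rho)\to0$.

The balls $B_\rho(y_i)$ have bounded overlap, do not meet $J_\rho$, and each has measure more than $\delta^3\rho^{d-1}$. Their union $W$ therefore has volume $O(\rho)$, and
\[
\delta^3\rho^{d-1}\#\{y_i\}\le C\Hd(J_f\setminus J_\rho)+C\int_W|\nabla f|^2\to0 .\qedhere
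\]
\end{proof}

\subsection{Iteration}
\begin{proposition}\label{iterate}
For every sufficiently small $\eta$ there are $\tau,\kappa,\theta_0>0$, with $\tau\le\min\{\tau_0,c_0^2/2500,1/5\}$, such that the following holds. Let $U$ be a $1$-minimizer in $B_1$. If $U$ is discrete, suppose that the grid points of $B_1$ are $(\theta_0,t)$-good with $t\ge1/\theta_0$, and put $\rho_*=2t\e$. In the continuum put $\rho_*=0$.
\begin{enumerate}
\item[(a)] Let $(\Pi,a^+,a^-)$ have error less than $\eta$ in $B_r(x)\subset B_1$. For $y\in B_{r/2}(x)$ and $\rho_*<\rho\le\tau r$, some step has error less than $\eta$ in $B_\rho(y)$. This step is constant if $|a^+-a^-|\le c_0r^{1/2}$. Otherwise its values are within $c_0r^{1/2}/50$ of $a^\pm$.
\item[(b)] For $\rho_*<h\le1/2$, the set of $y\in B_{1/2}$ with $e(y,\rho)\ge\eta$ for some $\rho\in(\rho_*,h]$ is covered by $Ch^{1-d+\kappa}$ balls of radius $h$.
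\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta|B_1|\le\eta_1/2$. Choose $\tau$ with $C\tau^{1/4}\le\eta/2$, where $C$ is the constant of Lemma \ref{cont}. Choose $\rho_0\le\tau^2$ by Lemma \ref{count}, with $\eta/2$ in place of $\eta$. Finally choose $\theta_0$ so small that the error in Proposition \ref{approx} is at most $\eta_1/2$ and changes the error of any step, in any ball of radius at least $\rho_0$, by less than $\eta/2$. For a continuum configuration we use $w=u$ instead of Proposition \ref{approx}.

After rescaling $B_r(x)$, Lemma \ref{cont} gives (a) for $\tau^2r\le\rho\le\tau r$, with values within $c_0r^{1/2}/100$ of $a^\pm$ in the second case. Repeat this at the center $y$, with radii decreasing by the factor $\tau$. The alternative for the jump is the same at each repetition, and the changes of the values form a geometric series. This proves (a).

For (b), consider a ball $B_r(x)\subset B_1$ with $\tau\rho_0r>h$. Lemma \ref{count} gives $\rho\in[\rho_0r,\tau r]$ and at most $\frac12(r/\rho)^{d-1}$ balls $B_{\rho/2}(x_i)$ such that $e(\cdot,\rho)<\eta$ on the rest of $B_{r/2}(x)$. By (a), the points of this remainder have excess less than $\eta$ at all radii in $(\rho_*,h]$.

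Start from $B_1$ and repeat the construction in each $B_\rho(x_i)$, as long as the radius exceeds $h/(\tau\rho_0)$. Define $\kappa$ by $\rho_0^\kappa=1/2$. The sum of the radii to the power $d-1-\kappa$ does not increase, and the final radii are comparable to $h$.
\end{proof}

\section{Separation of scales: proof of Theorem \ref{rate}}\label{s7}

\subsection{Comparison in a regular cube}
The constant $\eta$ will be fixed in Step 3 below, and it determines $\tau,\kappa,\theta_0$. Let $Q$ be the cube centered at $0$ with side $\tau'=\tau/(100d)$. Let $Q^j$ be the concentric cube of side $\tau'+2js$.

\begin{proposition}\label{local}
There is $\alpha_0>0$ with the following property. Suppose that the grid points of $B_1$ are $(\theta_0,t)$-good with $1/\theta_0\le t\le\e^{-1/2}/4$. Let $U$ be a $1$-minimizer of either kind in $B_1$ with $e(0,1)<\eta$, and let $\e^{\alpha_0}\le s\le\tau'$. There is $U'$ of the other kind with
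\[
F(U';Q^1)\le F(U;Q^4)+C\e^{\alpha_0},\qquad[u-u']_{Q^1}\le C\e^{\alpha_0}.
\]
\end{proposition}

\begin{proof}
We may assume that $\e$ is small. We use Proposition \ref{cell} with $n=\lfloor\e^{-1/10}\rfloor$ and $\ell=n^2$.

\step{1.} \emph{From the continuum to the lattice.} Lemma \ref{cont} gives $E$ and $w^\pm$ in $B_{\tau_0}\supset Q^4$. If $E$ is trivial, Lemma \ref{recover} gives the claim. Otherwise $J_u=\partial E$ in this ball.

Divide the base of the graph $\partial E$ into cubes of side $\e^{4/5}$, and keep those over which the graph meets $Q^2$. Over each of them the graph is within $C\e$ of a plane, and the two areas agree up to a factor $1+C\e^{1/5}$. Along this plane place boxes congruent to $\e R_n$, with gaps $C\e$ between them, at distance $Cn\e$ from the lateral boundary of the patch. Their mid-planes cover all but a fraction $C\e^{1/10}$ of the patch. Move each box by at most $C\e$ so that estimate (d) of Proposition \ref{cell} holds for it.

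Use the optimal cut inside each box, and $A=E$, $v=1$ outside. Then set $v=0$ at all vertices within distance $C\e$ of $\partial E$ that are outside the boxes or within distance $C\e$ of their boundaries. We obtain a cut in $Q^1$ with
\[
F^s_\e(v;Q^1)\le c_2\Hd(\partial E\cap Q^4)+C\e^c,
\]
and $A\triangle E$ lies within distance $Cn\e$ of $\partial E$. Let $u^\pm$ be given by Lemma \ref{recover} for $w^\pm$. Put $u'=u^+$ on $A$ and $u'=u^-$ elsewhere. The bulk energy of $(u',v)$ is at most $F^b_\e(u^+,1;Q^1\cap A)+F^b_\e(u^-,1;Q^1\setminus A)$, and the claim follows.

\step{2.} \emph{Good vertices.} From now on $U$ is discrete. Put $\rho_1=\e^{1/2}$. Let $(\Pi,a^+,a^-)$, with $\omega=a^+-a^-\ge0$, have error less than $\eta$ in $B_1$. For $y\in B_{1/2}$ and $\rho\in[\rho_1,\tau]$, let $\Pi_{y,\rho}$ be the half-space of the step from Proposition \ref{iterate}(a). If $\omega>c_0$, put $A_0=\{u>(a^++a^-)/2\}$. Otherwise put $A_0=\Pi_{y,\rho}=\R^d$. In both cases
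\begin{equation}\label{flat}
|(A_0\triangle\Pi_{y,\rho})\cap B_\rho(y)|\le\eta|B_\rho| .
\end{equation}

Let $f=|\nabla U|$ on the cells of the vertices in $Q^3$, and $f=0$ elsewhere. Choose $\lambda$ by Lemma \ref{level}, with $C_0$ large and $\lambda_0=\e^{-a_1}$. Here $a_1$ is small, and we take $\alpha_0\le a_1$. Let $G$ be the set of vertices $x\in Q^2$ with
\[
\MM f(x)\le\lambda,\qquad\MM(\sigma_U|_{B_{1/2}})(x)\le\e^{-1/4}.
\]
The cells of the other vertices in $Q^2$ form a set $Z$ with
\begin{equation}\label{Z}
|Z|\le C|\{\MM f>\lambda/C\}|+C\e^{1/4}\le C\lambda^{-2}.
\end{equation}
For $x\in G$ we have $(1-v(x))^2\le\e^{3/4}$, and $\sigma_U(\wh B_\rho(x))\le C\e^{1/4}\rho^{d-1}$ for $c\e\le\rho\le4\rho_1$. Moreover,
\begin{equation}\label{grad}
\int_{\wh B_\rho(x)}|\nabla U|\le C\lambda\rho^d\qquad\text{for }c\e\le\rho\le\tau .
\end{equation}
For $\rho\le s/2$ this is the bound on $\MM f$. For larger $\rho$ it follows from \eqref{upper}, since $s^{-1/2}\le\lambda$.

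By Lemma \ref{median}, $u$ is $C\lambda$-Lipschitz on pairs of points of $G$ at distance at most $\rho_1$. Also $|u-u(x)|\le C\lambda\rho_1$ on nine tenths of $B_{\rho_1}(x)$. If $\omega>c_0$, it follows that $u(x)$ is within $\omega/10$ of $a^+$ or of $a^-$, and we split $G=G^+\cup G^-$ accordingly. If $\omega\le c_0$, we put $G^+=G$ and $G^-=\emptyset$. Adjacent vertices of $G$ belong to the same class.

\step{3.} \emph{$u$ is $C\lambda$-Lipschitz on each class.} We treat $G^+$, the other class being symmetric. For $x\in G^+$, the density of $A_0$ in $B_\rho(x)$ is at least $1/4$ for all $\rho=2^j\rho_1\le\tau$. This is true for $j=0$ by Step 2. If it is true for $\rho$, then $\Pi_{x,2\rho}$ has density at least $1/4-2^d\eta$ in $B_\rho(x)$. Being a half-space, it then has density at least $1/4+c$ in $B_{2\rho}(x)$, and \eqref{flat} completes the induction for small $\eta$.

For a small dimensional constant $\delta$ consider the convex sets
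\[
V(x,\rho)=\{z\in B_\rho(x):\dist(z,\R^d\setminus\Pi_{x,2\rho})>\delta\rho\}.
\]
By \eqref{flat}, $V(x,\rho)$ differs from $A_0\cap B_\rho(x)$ by a set of volume at most $C(\delta+\eta)\rho^d$. Hence
\[
|V(y,\rho)\cap V(x,2\rho)|\ge|B_\rho|/8\qquad\text{for }x,y\in G^+,\ |x-y|\le\rho .
\]
Cover $\wh V(x,\rho)$ by $C\delta^{-d}$ balls of radius $\delta\rho/8$ whose doubles lie in $\Pi_{x,2\rho}\cap B_{2\rho}(x)$. In each double, $u$ is approximated by a constant with error at most $C_\delta\eta$. By \eqref{compare} we can fix $\eta$ so small that $\sigma_U(\wh V(x,\rho))\le2^{-d}\delta_0\rho^{d-1}$ for small $\e$.

Now apply \eqref{chain} and \eqref{grad} along the sets $B_{\rho_1}(x),V(x,\rho_1),V(x,2\rho_1),\dots$, and along the same sets for $y$. The two chains join at a radius comparable to $|x-y|$. This gives $|u(x)-u(y)|\le C\lambda|x-y|$. Let $u^\pm$ be $C\lambda$-Lipschitz extensions of $u|_{G^\pm}$.

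\step{4.} \emph{The surface term.} If $\omega\le c_0$, put $A=E=\R^d$. Otherwise cut $U$ in $Q^2$ along one level $t'$, chosen uniformly in the middle third of $(a^-,a^+)$, and put $A=\{u>t'\}$. Every edge that is cut has an end in $Z$. By \eqref{cutcost} and \eqref{Z}, the mean cost is at most $C\int_Z|\nabla U|\le C/\lambda$. Fix such a level. Then $G^+\subset A$ and $G^-\cap A=\emptyset$.

Let $\chi=\one_A*\zeta_{\ell\e}$. Integrating Proposition \ref{cell}(b) gives
\[
c_2\int_{Q^1}|\nabla\chi|\le F^s_\e(v;Q^2)+C/\lambda+Cn^{-\alpha_1}.
\]
Also $\|\chi-\one_A\|_{L^1(Q^{3/2})}\le C\ell\e\le C\e^{4/5}$. By the coarea formula, a level set $E$ of $\chi$, at a level in $(\e^{2/5},1-\e^{2/5})$, satisfies
\[
c_2P(E;Q^1)\le F^s_\e(v;Q^2)+C/\lambda+C\e^c,\qquad|(E\triangle A)\cap Q^1|\le C\e^{2/5}.
\]

\step{5.} \emph{The bulk term.} Define $u'=u^+*\zeta_{\ell\e}$ on $E$ and $u'=u^-*\zeta_{\ell\e}$ elsewhere. Then $[u-u']_{Q^1}\le C(\lambda^{-2}+\e^{2/5}+\lambda\ell\e)$. Both densities $j^b_{u^\pm}$ are bounded by $C\lambda^2$. Proposition \ref{cell}(a) and Step 4 therefore give
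\[
c_1\int_{Q^1}|\nabla u'|^2\le\int_{Q^{3/2}\cap A}j^b_{u^+}+\int_{Q^{3/2}\setminus A}j^b_{u^-}+C\lambda^2\e^c .
\]
An edge with both ends in $G$ contributes to the right side at most $1+C\e^{3/8}$ times its bulk energy in $U$. The other edges contribute at most $C\lambda^2|Z|$.

On the other hand, the edges in $Q^4$ that do not have both ends in $G$ carry a bulk energy of at least $c\int_{\{f>\lambda\}}f^2$ in $U$. By \eqref{Z} and the choice of $\lambda$, this pays for $C\lambda^2|Z|$ up to an error $C\lambda_0^{-\kappa_0}+C\lambda^2\e^{1/4}$. Hence
\[
c_1\int_{Q^1}|\nabla u'|^2\le F^b_\e(U;Q^4)+C\lambda_0^{-\kappa_0}+C\lambda_0^4\e^c .
\]
The exponent $c$ does not depend on $a_1$. We choose first $a_1$ and then $\alpha_0$ small, and add the estimate of Step 4.
\end{proof}

\subsection{The global estimate}
\begin{proof}[Proof of Theorem \ref{rate}]
We choose exponents $0<a\ll b\ll\alpha_0$ and put
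\[
L=\e^{-a},\qquad r=1/(2L^3),\qquad H=\e^b,\qquad t=\e^{-1/4}.
\]
By \eqref{pgood}, with probability at least $1-C\exp(-\e^{-c})$ all grid points within distance $1$ of $D$ are $(\theta_0,t)$-good. We work on this event, with $\e$ small. Let $U$ satisfy $|u|\le L$ and $F(U;D)\le L$. It suffices to construct $U'$ with both errors at most $C/L$.

\step{1.} \emph{The boundary.} Since $D$ is Lipschitz, there is a smooth compactly supported vector field pointing uniformly into $D$ along $\partial D$. Adding $Cr$ times this field to the identity gives a diffeomorphism $\Phi$ with $\|\Phi-\mathrm{id}\|_{C^1}\le Cr$ that maps $D+B_{3r}$ into $\{x\in D:\dist(x,\partial D)>3r\}$. Composition with $\Phi$ changes $F_0$ by a factor at most $1+Cr$. By \eqref{coarea}, $\|u\circ\Phi-u\|_{L^1(D)}\le CrL^2\le C/L$.

If $U$ is a continuum configuration, we replace it by $u\circ\Phi$ and put $\Omega=D+B_{3r}$. If $U$ is discrete, we put $\Omega=D$ and compose the final approximation with $\Phi$. In both cases it is enough to find $U'$ on $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)>2r\}$ with
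\begin{equation}\label{goal}
F(U';\Omega')\le F(U;\Omega)+C/L,\qquad\|u-u'\|_{L^1(\Omega')}\le C/L .
\end{equation}

\step{2.} \emph{Penalization.} Replace $U$ by a configuration $\tilde U$ of the same kind that minimizes $F(\tilde U;\Omega)+L^2\|\tilde u-u\|_{L^1(\Omega)}$ and satisfies $|\tilde u|\le L$. The energy does not increase, and $u$ changes by at most $C/L$ in $L^1$. The new configuration, again denoted by $U$, is a $2L^3$-minimizer. So it rescales to a $1$-minimizer in every ball of radius at most $r$ in $\Omega$.

\step{3.} \emph{Regular cubes.} Take a tiling by cubes $q$ of side $\tau'H$, and consider those that meet $\Omega'$. Let $q^j$ be the concentric cube of side $\tau'H+2jH^2$. Averaging over translations, we can place the tiling so that
\[
\sum_qF(U;q^4)\le(1+CH)F(U;\Omega).
\]
Call $q$ regular if $e(x,H)<\eta$ at its center $x$. Apply Proposition \ref{iterate}(b) in $Cr^{-d}$ balls of radius $r$. The number $N_0$ of cubes that are not regular satisfies
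\begin{equation}\label{bad}
N_0H^{d-1}\le Cr^{-1-\kappa}H^\kappa .
\end{equation}
For each regular cube, rescale $B_H(x)$ and apply Proposition \ref{local} with $s=H$. We obtain $U_q$ of the other kind with
\[
F(U_q;q^1)\le F(U;q^4)+C\e^{\alpha_0/2},\qquad[u-u_q]_{q^1}\le C\e^{\alpha_0/2}.
\]

\step{4.} \emph{Gluing.} Add the regular cubes one at a time by Lemma \ref{glue}. We take $A'=q^{1/2}$, $A=q^1$ and $N=\lfloor H^{-d-1}\rfloor$, and let $B$ be the interior of the union of the closed cubes already added. At each point the glued function lies between the values of those $u_q$ for which the point belongs to $q^1$. Thus its distance in measure from $u$, and each integral in Lemma \ref{glue}, is at most $CH^{-d}\e^{\alpha_0/2}+C\e/H$.

There are at most $CH^{-d}$ steps. The accumulated factor is therefore at most $1+CH$. The accumulated additive error is at most $CH^{-4d-6}\e^{\alpha_0/2}$, which is at most $CH$ for small $b$.

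On the other cubes put $u'=0$, with a jump or a layer $v=0$ along their boundaries. This costs at most $CN_0H^{d-1}$. Finally truncate at $\pm L$. By \eqref{bad}, both errors in \eqref{goal} are at most $CL(H+r^{-1-\kappa}H^\kappa)$. This is at most $C/L$ if $a$ is small compared with $b\kappa$.
\end{proof}

\section{Minimizers and edge sets: proof of Theorems \ref{reg} and \ref{mini}}\label{s8}

\subsection{Decay of small energies}
Excluding isolated points with $v\le1/2$ requires an estimate whose error is proportional to the energy.

\begin{lemma}\label{decay}
There are $\tau_1,\theta_1,E_0\in(0,1/4)$ with the following property. Suppose that the grid points of $B_1$ are $(\theta_1,t)$-good with $t\e\le\theta_1$. Let $U$ be a discrete $\Lambda$-minimizer in $B_1$ with $E:=F(U;B_1)\le E_0$ and $\Lambda\le\theta_1E$. Then $F(U;B_{\tau_1})\le\tau_1^{d-1/2}E$.
\end{lemma}

\begin{proof}
Fix $\tau_1$ and suppose that the claim fails along a sequence with $\theta_1\to0$ and $E\to0$. We omit the index. Let $m$ be a median of $u$ on $B_{1/2}$, and put $\tilde u=E^{-1/2}(u-m)$. The function $f=E^{-1/2}|\nabla U|\one_{B_{3/4}}$ is bounded in $L^2$.

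Consider the vertices $x$ near $B_{1/4}$ for which $\sigma_U(\wh B_\rho(x))>c\delta_0\rho^{d-1}$ for some $\rho\in[c\e,1/2]$. Such radii are at most $CE^{1/(d-1)}$. By Vitali's lemma, the cells of these vertices have total volume at most $CE^{d/(d-1)}=o(E)$. On the rest of $B_{1/4}$, adding up \eqref{chain} gives
\[
|\tilde u|\le C\,f*|\cdot|^{1-d},
\]
and the right side is bounded in $L^q(B_1)$ for some $q>2$. Hence $\min\{E^{-1},\tilde u^2\}$ is equi-integrable on $B_{1/4}$.

Since $\sigma_U(B_{3/4})\to0$, \eqref{coarea} shows that a subsequence of $\tilde u$ converges in measure to some $w\in H^1(B_{1/4})$. We may also assume that $E^{-1}F(U;B_\rho)$ converges for each $\rho$, with limit $\psi(\rho)\le1$.

The truncations of $\tilde u$, paired with $v$, have energy at most $E^{-1}F(U;\cdot)$. Faithfulness and lower semicontinuity therefore give $c_1\int_{B_\rho}|\nabla w|^2\le\psi(\rho)$ for $\rho<1/4$.

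Conversely, let $\varphi$ be smooth and let $\varphi_\e$ be given by Lemma \ref{recover}. Use \eqref{compare} with $U'=(m+E^{1/2}\varphi_\e,1)$ and divide by $E$. By equi-integrability and $\Lambda/E\to0$,
\[
\psi(\rho)\le\Big(1+\frac CN\Big)c_1\int_{B_{\rho+s}}|\nabla\varphi|^2+\frac CN+\frac{CN^2}{s^2}\int_{B_{\rho+s}\setminus B_\rho}|w-\varphi|^2 .
\]
Let $\varphi$ converge in $H^1$ to any $w'$ that equals $w$ outside $B_\rho$, and then let $N\to\infty$ and $s\to0$. We obtain $\psi(\rho)\le c_1\int_{B_\rho}|\nabla w'|^2$. So $w$ is harmonic, and $\psi(\tau_1)=c_1\int_{B_{\tau_1}}|\nabla w|^2\le C\tau_1^d$. This is a contradiction if $\tau_1$ was chosen small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
By Theorem \ref{rate} for the unit ball, \eqref{pgood} holds also with $\theta=s^{-\alpha}$ in Definition \ref{good}. We may assume that $t$ is large. With the stated probability, all grid points of $D$ are $(s^{-\alpha},t')$-good, where $t'=t^{1/(2d)}$. Part (ii) is then Proposition \ref{iterate}(b).

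For (i), Proposition \ref{iterate}(a) gives $e(y,r')<\eta$ for $t\e\le r'\le\tau r$. Apply Proposition \ref{approx} and Lemma \ref{cont} in $B_{r'}(y)$. With $\alpha'=\alpha/(15d)$ we obtain, for $\rho\le\tau_0r'$,
\[
e(y,\rho)\le C(\rho/r')^{1/4}+C(r'/\rho)^{d+1/2}(\e/r')^{\alpha'}.
\]
Choose $r'=\min\{\tau r,\rho(\rho/\e)^{\alpha'/(d+1)}\}$. If $\rho>\tau_0r'$, the claim follows from $e\le1$.

For (iii), put $r_j=\tau_1^{d+j}\theta_1E_0r$ and $E^{(j)}=r_j^{1-d}F(U;B_{r_j}(x))$. Suppose that $E^{(0)}\le E_0$. As long as $E^{(j)}\le E_0$ and $r_j\ge t'\e/\theta_1$, Lemma \ref{decay} gives
\[
E^{(j+1)}\le\max\{\tau_1^{1/2}E^{(j)},\ \tau_1^{1-d}\Lambda r_j/\theta_1\}.
\]
By induction, $E^{(j)}\le\tau_1^{j/2}E_0$ down to a radius comparable to $t'\e$. The vertex $x$ alone contributes at least $\beta\e^{d-1}/8$ to the energy. Hence $1\le C(t')^{d-1}(t'\e/r)^{1/2}$, that is, $r\le C(t')^{2d-1}\e$. For large $t$ this contradicts $r\ge t\e$. Thus $E^{(0)}>E_0$.
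\end{proof}

\subsection{Convergence of minimizers}
\begin{proof}[Proof of Theorem \ref{mini}]
We work on the events of Theorem \ref{rate} and of Theorem \ref{reg} with $t=\e^{-1/4}$. Minimizers are bounded by $K$ on $D$ and have bounded energy. So (i) follows from Theorem \ref{rate} and truncation.

\step{1.} \emph{Proof of (ii).} Put $\vartheta=\|u_\e-u\|_{L^1}+\e$. By the choice of the constant in the statement, we may assume that $\vartheta$ is small. Consider a ball in $D$ of radius $\vartheta^{1/(d+1)}$ and rescale it to $B_1$. Both $U_\e=(u_\e,v_\e)$ and $u$ become $1$-minimizers, and $[u_\e-u]_{B_1}\le\vartheta^{1/(2d+2)}$.

Suppose that the center is a vertex with $v_\e\le1/2$ and that $B_1\cap\overline{J_u}=\emptyset$. Then $u$ is $C$-Lipschitz in $B_{1/2}$. For a small fixed $\rho$, the constant $u(0)$ approximates $u_\e$ in $B_\rho$ with error $C\rho^{1/2}+o(1)$ as $\vartheta\to0$. By \eqref{compare}, $\rho^{1-d}F(U_\e;B_{\rho/2})$ is then as small as we wish. This contradicts Theorem \ref{reg}(iii).

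Suppose instead that the center lies in $\overline{J_u}$ and that $v_\e>1/2$ at all vertices of $B_1$. Then $|Du_\e|\le C|\nabla U_\e|\,dx$ in $B_{1/2}$. Let $f=|\nabla U_\e|\one_{B_{1/2}}$. By (R1) and \eqref{upper}, for each small $\rho$ there are $c\rho^{1-d}$ disjoint balls of radius $\rho$ in $B_{1/2}$ centered on $\overline{J_u}$. By (R1) and \eqref{compare}, in each of them every constant has error at least $c$ as an approximation of $u$.

For a fixed number $I$ of dyadic radii and small $\vartheta$, the same is true of $u_\e$. Poincar\'e's inequality then shows that $f$ has mean at least $c\rho^{-1/2}$ on each of these balls. So $|\{\MM f\ge c\rho^{-1/2}\}|\ge c\rho$ for each of the $I$ radii. The maximal inequality in $L^2$ gives $\int f^2\ge cI$, which contradicts \eqref{upper} for large $I$.

\step{2.} \emph{Proof of (iii).} We make the classical concavity argument for generic uniqueness quantitative. Write $\varsigma_k=\varsigma(1+|k|)^{-d-1}$. Fix $\GG$ and all noise variables except $\xi=\xi_k$, which we let range over $[-2,2]$. For $\e\ge0$ the function
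\[
\psi_\e(\xi)=\min I^g_\e-\gamma\int_Dg^2
\]
is concave and Lipschitz. Each minimizer $u_\e$ gives a supergradient $-2\gamma\varsigma_k\int_Du_\e\varphi_k$. Since $\psi_0$ is differentiable almost everywhere, almost surely all minimizers of $I^g_0$ have the same coefficients. This proves uniqueness.

On the event in (i), $|\psi_\e-\psi_0|\le\vartheta:=C\e^\alpha$. For $|\xi|\le1$ and $0<h<1$, any supergradients therefore satisfy
\[
|\psi_\e'(\xi)-\psi_0'(\xi)|\le2\vartheta/h+\psi_0'(\xi-h)-\psi_0'(\xi+h).
\]
Take $h=\vartheta^{1/2}$ and integrate in $\xi$. On this event, the supremum of $|\int_D(u_\e-u)\varphi_k|$ over all discrete minimizers has mean at most $C\vartheta^{1/2}/\varsigma_k$ with respect to the noise.

The functions $(u_\e-u)\one_D$ are bounded in $BV\cap L^\infty$. Their projections on the frequencies $|k|>N$ thus have $L^2$ norm at most $CN^{-1/2}$. Consequently
\[
\EE\sup\|u_\e-u\|_{L^2(D)}\le CN^{-1/2}+CN^{2d+1}\vartheta^{1/2}+C\exp(-\e^{-\alpha}).
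\]
Choose $N$ to be a small negative power of $\e$ and apply Markov's inequality. After decreasing $\alpha$, this proves (iii).
\end{proof}

\end{document}
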